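\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\op}{\mathrm{op}}
\newcommand{\del}{\partial}
\newcommand{\Ay}[2]{{#1}\!\left\langle{#2}\right\rangle}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\GKdim}{\operatorname{GKdim}}
\newcommand{\grade}{\operatorname{grade}}
\newcommand{\id}{\operatorname{id}}
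\newcommand{\h}{\mathrm{H}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\lotimes}{\otimes^{\mathbf{L}}}
\newcommand{\bff}{\mathbf{f}}

\begin{document}

\title[Complete intersections defined by normal elements]{Complete intersections among quotients of regular algebras by normal elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{16E65, 16E45, 16E30, 16S38}

\begin{abstract}
By theorems of Tate and of B\o gvad and Halperin, a commutative graded algebra is a complete intersection exactly when its Ext algebra is noetherian. Kirkman, Kuzmanovich and Zhang proposed each of these conditions as a definition of noncommutative complete intersection, and showed that the two definitions differ in general. In this article we prove that they agree for every quotient of an Auslander regular Cohen-Macaulay graded algebra by an ideal generated by normal elements, and that they hold if and only if the ideal is generated by a regular sequence of normal elements. In particular, one such presentation decides whether the algebra is a quotient of any noetherian Artin-Schelter regular algebra by a regular normalizing sequence. We also show that a connected graded Hopf algebra with such a presentation is always a complete intersection.
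\end{abstract}

\maketitle

\section*{Introduction}

Commutative complete intersections can be recognized from the cohomology of their residue fields. The resolution of Tate \cite{Tate} leads to the fact that their Ext algebras are noetherian and of polynomial growth. Conversely, each of these properties forces a ring to be a complete intersection, by theorems of B\o gvad-Halperin \cite{BH} and Gulliksen \cite{Gul80}, respectively. In addition, the property does not depend on how the ring is written as a quotient of a regular ring.

Kirkman-Kuzmanovich-Zhang \cite{KKZ} asked what becomes of this picture for noncommutative graded algebras. They call $R$ a \emph{classical complete intersection} if it is a quotient of some noetherian Artin-Schelter regular algebra by a regular normalizing sequence, and a \emph{complete intersection of noetherian type} if $\Ext_R(\kk,\kk)$ is noetherian. They show that the second condition does not imply the first. They also point out that it is hard to prove that an algebra is not a classical complete intersection, since every regular algebra mapping onto it has to be considered.

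Earlier work relating the two conditions starts from a regular sequence and deduces finiteness of cohomology. This is done for one normal element in \cite[Theorem 1.11]{KKZ}, for powers of the variables of a skew polynomial ring by Bergh-Oppermann \cite{BerOpp}, and for any regular sequence of normal elements of a skew polynomial ring by Ferraro-Moore \cite{FM}; see also \cite{FMP}. Our concern is with the converse, and with regular algebras in general.

Let $Q$ be a noetherian connected graded algebra which is Auslander regular and Cohen-Macaulay. Examples include graded iterated Ore extensions, Sklyanin algebras, and all noetherian connected graded PI algebras of finite global dimension. Let $I$ be an ideal minimally generated by homogeneous normal elements $f_1,\dots,f_c$, and set $R=Q/I$. The main result of this paper, Theorem \ref{thm:main}, states that over any field the following are equivalent: the algebra $\Ext_R(\kk,\kk)$ is noetherian; $R$ is a classical complete intersection; the sequence $f_1,\dots,f_c$ is regular. Thus both the theorem of B\o gvad-Halperin and the independence of the presentation hold for these algebras. The statement is false if one only asks that each $f_i$ be normal, or even central, modulo its predecessors (see Example \ref{ex:normalizing}).

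The commutative converses are proved with the acyclic closure of $\kk$ and the homotopy Lie algebra. Ferraro and Moore construct both when $Q$ is a skew polynomial ring, and explain why for other algebras the adjunction of variables may stop at the Koszul complex $K$. We therefore use only $K$, and measure the difference between $K$ and $R$ by the complex $Y=R\lotimes_K\kk$. The idea of detecting complete intersections through the homology of $R$ over its Koszul complex is due, for commutative rings, to Pollitz \cite{Pol}.

In Section \ref{sec:koszul} we recall the Koszul complex of \cite{FM} and check that it is defined for any sequence of homogeneous normal elements of $Q$. Section \ref{sec:operators} is devoted to its cohomology operators, which are twisted versions of those of Gulliksen \cite{Gul74} and Avramov-Buchweitz \cite{AB}; for skew polynomial rings they appear in \cite{FMP}. The key point is that the operator attached to a minimal generator of $I$ comes from $\Ext^2_R(\kk,\kk)$, whether or not the sequence is regular. Consequently $\Ext_R(Y,\kk)$ is always a noetherian module over $\Ext_R(\kk,\kk)$.

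In Section \ref{sec:bounded} we prove that this forces $Y$ to have bounded homology when $R$ is a complete intersection in either sense, or a Hopf algebra. A comparison of Hilbert series in Section \ref{sec:CIs} then bounds the number of normal minimal relations by the codimension, and the main theorem follows. Section \ref{sec:limits} discusses the hypotheses. We do not obtain the analogue of Gulliksen's theorem on polynomial growth; see Remark \ref{rem:growth}.

\section{Background}\label{sec:background}

Let $\kk$ be a field. Graded algebras are connected and finite dimensional in each degree. Modules are graded left modules unless stated otherwise, and ideals are graded, proper and two-sided. We write $R_+$ for the augmentation ideal of $R$. An element $f\in R$ is \emph{normal} if $fR=Rf$, and \emph{regular} if it is neither a left nor a right zero divisor. All normal elements under consideration are nonzero and homogeneous of positive degree.

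Complexes and DG algebras carry a homological and an internal grading, listed in this order. We write $X[i](j)$ for the shifts of $X$, so that $\kk[i](-j)$ is concentrated in bidegree $(i,j)$. All DG algebras $D$ are nonnegatively bigraded, finite dimensional in each internal degree, and equal to $\kk$ in internal degree zero.

\begin{notation}
For DG $D$-modules $X$ and $Z$, we let $\Ext_D(X,Z)$ be the direct sum over all $(i,j)$ of the spaces of morphisms $X\to Z[i](-j)$ in the derived category of $D$. Such a morphism has cohomological degree $i$ and internal degree $j$. Set
\[
\E(D)=\Ext_D(\kk,\kk)\qquad\text{and}\qquad \E_D(X)=\Ext_D(X,\kk).
\]
Composition makes $\E(D)$ an algebra and $\E_D(X)$ a left $\E(D)$-module. The noetherian property may be tested on bigraded submodules, and we always do so.
\end{notation}

A morphism $D\to D'$ of DG algebras induces a restriction homomorphism $\E(D')\to\E(D)$, and adjunction gives an isomorphism of left $\E(D')$-modules
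\begin{equation}\label{eq:adjunction}
\E_{D'}(D'\lotimes_D X)\cong \E_D(X).
\end{equation}
Restriction along a quasi-isomorphism is bijective on all Ext groups.

The normalized bar resolution of $\kk$ over $D$ has the form $D\otimes_\kk V$, with $V$ nonnegatively bigraded and finite dimensional in each internal degree. Hence $\E(D)$ is finite dimensional in each internal degree. Likewise, if the internal degrees of $X$ are bounded below, then so are those of $\E_D(X)$.

\begin{definition}\cite[Definitions 1.3 and 1.4]{KKZ}
A sequence $g_1,\dots,g_r$ of homogeneous elements of positive degree is a \emph{regular normalizing sequence} if each $g_i$ is normal and regular modulo $(g_1,\dots,g_{i-1})$. A graded algebra $R$ is a \emph{classical complete intersection} if it is isomorphic to the quotient of a noetherian Artin-Schelter regular algebra by such a sequence. It is a \emph{complete intersection of noetherian type} if $\E(R)$ is left and right noetherian.
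\end{definition}

By a \emph{regular sequence of normal elements} of $Q$ we mean a regular normalizing sequence all of whose terms are normal in $Q$ itself.

\begin{definition}
Let $Q$ be a noetherian graded algebra of finite global dimension. For a finitely generated module $M$, let $\grade M$ be the infimum of those $i$ with $\Ext^i_Q(M,Q)\neq0$. One says that $Q$ is \emph{Auslander regular} if $\grade N\geq i$ for every such $M$, every $i$, and every submodule $N$ of $\Ext^i_Q(M,Q)$. It is \emph{Cohen-Macaulay} if
\[
\grade M+\GKdim M=\GKdim Q
\]
for every such $M\neq0$. Both conditions are imposed on left and on right modules.
\end{definition}

These conditions hold for graded iterated Ore extensions \cite{LS}, for Sklyanin algebras \cite{TVdB}, and whenever $Q$ satisfies a polynomial identity \cite{StaZ}. We use the following facts about them.

\begin{remark}\label{rem:regularFacts}
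If $Q$ is Auslander regular and Cohen-Macaulay, then it is Artin-Schelter regular \cite[Theorem 6.3]{Lev}, and it is a domain and a maximal order in its division ring of fractions \cite[Theorem 2.10]{Sta}. The reflexive ideals of a maximal order form an abelian group \cite[Section 5.1]{MR}; in particular, its invertible ideals commute.
\end{remark}

If a complex $X$ is finite dimensional in each internal degree, we set
\[
h_X(t)=\sum_{i,j}(-1)^i\dim_\kk (X_{i,j})\,t^j .
\]
One has $h_X=h_{\h(X)}$, and for a module this is the Hilbert series.

\begin{remark}\label{rem:pole}
Let $Q$ be noetherian of finite global dimension and let $M\neq0$ be a finitely generated $Q$-module. Then $h_M$ is a rational function whose nonzero poles are roots of unity, and $\GKdim M$ is the order of its pole at $t=1$; see \cite[Section 2]{SteZ}.
\end{remark}

\section{The Koszul complex of a sequence of normal elements}\label{sec:koszul}

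We begin by recalling two constructions from \cite[Section 2]{FM}.

\begin{construction}\label{cons:oneVar}
Let $D$ be a DG algebra and let $f\in D$ have bidegree $(0,d)$ with $d>0$. Suppose that $\sigma$ is an automorphism of the DG algebra $D$ with $\sigma(f)=f$ and $fa=\sigma(a)f$ for all $a\in D$. Then
\[
\Ay{D}{y\mid\del(y)=f}=D\oplus Dy
\]
is a DG algebra, where $y$ has bidegree $(1,d)$, $y^2=0$, and $ya=(-1)^{|a|}\sigma(a)y$. The elements $1,y$ form a semi-free basis over $D$ on either side. We extend $\sigma$ to $\Ay{D}{y}$ by $\sigma(y)=y$.
\end{construction}

The connecting map of the exact sequence $0\to D\to\Ay{D}{y}\to\Ay{D}{y}/D\to0$ is right multiplication by $f$, up to sign. Therefore, if $\h(D)=\h_0(D)$ and $f$ is regular in $\h_0(D)$, then $\Ay{D}{y}\to\h_0(D)/(f)$ is a quasi-isomorphism.

\begin{definition}
A sequence $\bff=f_1,\dots,f_c$ of normal elements of a graded algebra $Q$ is a \emph{skew sequence} if there are commuting graded automorphisms $\sigma_1,\dots,\sigma_c$ of $Q$, and scalars $q_{i,j}\in\kk^*$ with $q_{i,i}=1=q_{i,j}q_{j,i}$, such that
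\[
f_ia=\sigma_i(a)f_i\quad\text{for all } a\in Q,\qquad\text{and}\qquad\sigma_i(f_j)=q_{i,j}f_j.
\]
We write $d_i=\deg f_i$.
\end{definition}

\begin{construction}\label{cons:koszul}
The \emph{Koszul complex} $K=K^Q(\bff)$ of a skew sequence is obtained by adjoining to $Q$ variables $y_i$ of bidegree $(1,d_i)$, with
\[
y_ia=\sigma_i(a)y_i\ \ (a\in Q),\qquad y_iy_j=-q_{i,j}y_jy_i,\qquad y_i^2=0,\qquad\del(y_i)=f_i.
\]
The ordered squarefree monomials in the $y_i$ form a basis of $K$ over $Q$, so that
\begin{equation}\label{eq:hK}
h_K(t)=h_Q(t)\prod_{i=1}^c(1-t^{d_i}).
\end{equation}
Each $\sigma_i$ extends to an automorphism of $K$ with $\sigma_i(y_j)=q_{i,j}y_j$.

Let $K_j$ be the DG subalgebra generated by $Q$ and $y_1,\dots,y_j$. Then $K_0=Q$, $K_c=K$, and $K_j=\Ay{K_{j-1}}{y_j}$ as in Construction \ref{cons:oneVar}. The relations do not depend on the order of the variables, so any one of the $y_i$ may be taken to be the last variable adjoined. If $\bff$ is a regular sequence, then $K\to Q/(\bff)$ is a quasi-isomorphism.
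\end{construction}

Over the regular algebras of interest to us, the hypothesis of this construction is always satisfied.

\begin{lemma}\label{lem:skew}
If $Q$ is Auslander regular and Cohen-Macaulay, then every sequence of normal elements of $Q$ is a skew sequence.
\end{lemma}

\begin{proof}
Since $Q$ is a domain, each normal element $f$ determines a unique graded automorphism $\sigma_f$ with $fa=\sigma_f(a)f$. If $g$ is also normal, then the invertible ideals $fQ$ and $gQ$ commute by Remark \ref{rem:regularFacts}. Thus $fgQ=gfQ$, and comparing degrees gives $fg=qgf$ for some $q\in\kk^*$. It follows that $\sigma_f(g)=qg$, that $\sigma_g(f)=q^{-1}f$, and that
\[
\sigma_f\sigma_g=\sigma_{fg}=\sigma_{gf}=\sigma_g\sigma_f.\qedhere
\]
\end{proof}

\section{Cohomology operators}\label{sec:operators}

We first examine the effect of adjoining one variable on Ext. Let $K=\Ay{D}{y}$ be as in Construction \ref{cons:oneVar}. The quotient of $K$ by the ideal generated by $D_+$ is the exterior algebra $\Lambda=\kk\oplus\kk y$, with zero differential. As a DG $K$-module it equals $K\otimes_D\kk$. The exact sequence
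\begin{equation}\label{eq:exterior}
0\to\kk y\to\Lambda\to\kk\to0
\end{equation}
defines a class in $\E(\Lambda)$ of cohomological degree $2$ and internal degree $d$. We call its restriction $\chi\in\E(K)$ the \emph{operator of $y$}. Let $\tau$ be the automorphism of $\E(K)$ given by restriction along $\sigma^{-1}$.

\begin{proposition}\label{prop:oneVar}
With the notation above, let $X$ be a DG $K$-module.
\begin{enumerate}
\item One has $\chi e=\pm\tau(e)\chi$ for every bihomogeneous $e\in\E(K)$.
\item The kernel of the restriction map $\E_K(X)\to\E_D(X)$ is $\chi\E_K(X)$.
\item If $\E_K(X)$ is noetherian over $\E(K)$, then $\E_D(X)$ is noetherian over $\E(D)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Set $w=y\otimes1-1\otimes y\in K\otimes_DK$. This is a cycle, since $f\in D$. For $a\in D$ one has $wa=(-1)^{|a|}\sigma(a)w$. As $wy=y\otimes y=-yw$, the same formula holds for all $a\in K$. The elements $1\otimes1$ and $w$ form a basis of $K\otimes_DK$ over $K$ on either side. We thus have an exact sequence of DG bimodules
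\[
0\to Kw\to K\otimes_DK\to K\to0,
\]
whose terms are semi-free on the right. Tensoring with $X$ gives an exact sequence
\begin{equation}\label{eq:natural}
0\to WX\to K\otimes_DX\to X\to0,\qquad\text{where}\quad WX=Kw\otimes_KX,
\end{equation}
which is natural in $X$. The DG module $WX$ is obtained from $X[1](-d)$ by restriction along $\sigma^{-1}$. Hence $W$ is an autoequivalence of the derived category, and $W\kk=\kk[1](-d)$.

The connecting morphisms $\chi_X\colon X\to WX[1]$ of \eqref{eq:natural} form a natural transformation on the derived category which commutes with shifts up to sign. For $X=\kk$ the sequence \eqref{eq:natural} is \eqref{eq:exterior}, so $\chi_\kk=\chi$. For a bihomogeneous $\psi\in\E_K(X)$, naturality therefore gives
\begin{equation}\label{eq:commute}
\chi\psi=\pm W(\psi)\chi_X.
\end{equation}
Taking $X=\kk$ proves (1).

By \eqref{eq:adjunction} and \eqref{eq:natural} there is an exact sequence of left $\E(K)$-modules
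\[
\E_K(WX[1])\to\E_K(X)\to\E_D(X)\to\E_K(WX),
\]
whose first map is composition with $\chi_X$ and whose second map is restriction. Up to a shift, the map $\psi\mapsto W(\psi)$ is a bijection from $\E_K(X)$ to $\E_K(WX)$. So (2) follows from \eqref{eq:commute}.

This bijection is $\tau$-semilinear up to sign, so it matches the bigraded submodules of the two sides. If $\E_K(X)$ is noetherian, then so is $\E_K(WX)$, and the exact sequence shows that $\E_D(X)$ is noetherian over $\E(K)$. Since $\E(K)$ acts on it through $\E(D)$, this proves (3).
\end{proof}

Now let $K=K^Q(\bff)$ be the Koszul complex of a skew sequence. Let $\Lambda_i$ be the exterior algebra on $y_i$, and let $\pi_i\colon K\to\Lambda_i$ be the morphism which kills $Q_+$ and the other variables. We denote by $\chi_i\in\E(K)$ the operator of $y_i$, that is, the restriction along $\pi_i$ of the class of \eqref{eq:exterior}. Let $S$ be the subalgebra of $\E(K)$ generated by $\chi_1,\dots,\chi_c$.

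\begin{theorem}\label{thm:finite}
Let $Q$ be noetherian of finite global dimension, and let $\bff$ be a skew sequence in $Q$.
\begin{enumerate}
\item The $\chi_i$ skew commute, so that $S$ is a quotient of a skew polynomial ring.
\item If $M$ is a finitely generated $Q/(\bff)$-module, then $\E_K(M)$ is a finitely generated left $S$-module.
\item The algebra $\E(K)$ is a finitely generated $S$-module on each side. In particular, it is left and right noetherian.
\end{enumerate}
\end{theorem}

\begin{proof}
The morphism $\pi_j\sigma_i^{-1}$ is the composite of $\pi_j$ with a rescaling of $y_j$. Restriction along $\sigma_i^{-1}$ therefore multiplies $\chi_j$ by a nonzero scalar. Claim (1) now follows from Proposition \ref{prop:oneVar}(1), with $y_i$ as the last variable adjoined. In particular, $S$ is noetherian.

The algebra $S$ acts on each $N_j=\E_{K_j}(M)$ by restriction, and we prove by induction on $j$ that $N_j$ is finitely generated. The space $N_0=\Ext_Q(M,\kk)$ is finite dimensional. The restriction of $\chi_j$ to $K_j=\Ay{K_{j-1}}{y_j}$ is the operator of $y_j$. By Proposition \ref{prop:oneVar}(2), $N_j/\chi_jN_j$ is then an $S$-submodule of $N_{j-1}$, and so is finitely generated. Hence $N_j/S_+N_j$ is finite dimensional. As the internal degrees of $N_j$ are bounded below, Nakayama's Lemma completes the induction and proves (2).

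Taking $M=\kk$, we obtain $\E(K)=SG$, where $G$ is the finite dimensional span of all classes of internal degree at most some integer. Proposition \ref{prop:oneVar}(1) gives $\chi_iG=G\chi_i$ for all $i$, so $\E(K)=GS$ as well.
\end{proof}

The next proposition shows that the operators of minimal relations are already defined over the quotient ring. No regularity is assumed.

\begin{proposition}\label{prop:lift}
Let $R=Q/I$, and let $\bff$ be a skew sequence of elements of $I$ which are linearly independent modulo $Q_+I+IQ_+$. Then the image of the homomorphism $\E(R)\to\E(K)$ induced by the natural morphism $K\to R$ contains $S$.
\end{proposition}

\begin{proof}
Fix $i$. Choose a graded subspace $J$ of $I$ with $I=J\oplus\kk f_i$, which contains $Q_+I+IQ_+$ and all $f_j$ with $j\neq i$. Then $J$ is an ideal. Set
\[
R'=Q/J\oplus\kk y,\qquad\text{with}\quad Q_+y=0=yQ_+,\quad y^2=0,\quad\del(y)=f_i+J.
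\]
The Leibniz rule holds because $Q_+f_i$ and $f_iQ_+$ lie in $J$, so $R'$ is a DG algebra. Since $f_i\notin J$, the projection $R'\to R$ is a quasi-isomorphism.

Sending $y_i$ to $y$, and $y_j$ to zero for $j\neq i$, respects the relations and the differential of $K$. This gives a morphism $K\to R'$ lifting $K\to R$. Its composite with the morphism $R'\to\Lambda_i$ that kills $Q_+$ is $\pi_i$. Hence $\chi_i$ lies in the image of $\E(R')\to\E(K)$, which is the image of $\E(R)$.
\end{proof}

\begin{definition}
A complex $Y$ is \emph{degreewise finite} if $\h_i(Y)$ is finite dimensional for all $i$, and zero for $i\ll0$.
\end{definition}

We collect what is needed later in the following corollary.

\begin{corollary}\label{cor:fiber}
In the situation of Proposition \ref{prop:lift}, assume that $Q$ is noetherian of finite global dimension, and set $Y=R\lotimes_K\kk$. Then:
\begin{enumerate}
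\item $\E_R(Y)$ is a noetherian left $\E(R)$-module;
\item $Y$ is degreewise finite;
\item $h_R(t)=h_{\h(Y)}(t)\,h_Q(t)\prod_{i=1}^c(1-t^{d_i})$.
\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{eq:adjunction} one has $\E_R(Y)\cong\E(K)$. Every $\E(R)$-submodule of $\E(K)$ is an $S$-submodule by Proposition \ref{prop:lift}, so (1) follows from Theorem \ref{thm:finite}.

Set $Y_j=R\lotimes_{K_j}\kk$. These complexes have no homology in negative degrees, and each $\h_i(Y_0)=\Tor_i^Q(R,\kk)$ is finite dimensional. Applying $R\lotimes_{K_j}-$ to the sequence \eqref{eq:exterior} for $K_j=\Ay{K_{j-1}}{y_j}$ yields exact sequences
\[
\h_i(Y_{j-1})\to\h_i(Y_j)\to\h_{i-2}(Y_j)(-d_j).
\]
Induction on $j$ and $i$ gives (2).

If $K\otimes_\kk V$ is the bar resolution of $\kk$, then $h_Kh_V=1$, and $Y$ is represented by a complex with underlying module $R\otimes_\kk V$. Thus $h_{\h(Y)}=h_R/h_K$, and (3) follows from \eqref{eq:hK}.
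\end{proof}

\section{Complexes with noetherian Ext modules}\label{sec:bounded}

In this section we give three conditions on $R$ under which a complex with properties (1) and (2) of Corollary \ref{cor:fiber} has bounded homology. In each case we reduce to the following observation.

\begin{lemma}\label{lem:perfect}
Let $Q$ be a noetherian graded algebra and $Y$ a degreewise finite complex of $Q$-modules. If $\E_Q(Y)$ is finite dimensional, then so is $\h(Y)$.
\end{lemma}

\begin{proof}
The complex $Y$ has a minimal resolution $F$ by finitely generated free modules, with $F_i=0$ for $i\ll0$. Since $\Ext^i_Q(Y,\kk)=\Hom_Q(F_i,\kk)$, only finitely many $F_i$ are nonzero. Hence only finitely many $\h_i(Y)$ are nonzero.
\end{proof}

We also need a form of the ghost lemma, which goes back to Kelly \cite{Kel}.

\begin{lemma}\label{lem:ghost}
Let $R$ be a graded algebra and $Z$ a complex of $R$-modules with $\dim_\kk\h(Z)=\ell<\infty$. Let
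\[
X_\ell\to\cdots\to X_1\to X_0
\]
be morphisms in the derived category of $R$, each of which induces the zero map on $\E_R(-)$. Then their composite induces the zero map on $\Ext_R(-,Z)$.
\end{lemma}

\begin{proof}
We use induction on $\ell$, the case $\ell=0$ being trivial. Map $Z$ to its lowest nonzero homology module, and that module onto a simple quotient. This gives an exact triangle $Z'\to Z\to\kk[i](j)\to Z'[1]$ with $\dim_\kk\h(Z')=\ell-1$.

Let $\varphi$ be a morphism from $X_0$ to a shift of $Z$; after shifting we may assume that its target is $Z$. The composite $X_1\to X_0\to Z\to\kk[i](j)$ is zero by hypothesis, so $X_1\to Z$ factors through $Z'$. By induction, the composite $X_\ell\to X_1\to Z'$ is zero.
\end{proof}

\begin{theorem}\label{thm:bounded}
Let $R$ be a quotient of a noetherian graded algebra $Q$ of finite global dimension. Assume one of the following:
\begin{enumerate}
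\item[(a)] $\E(R)$ is left noetherian;
\item[(b)] $R$ is a classical complete intersection;
\item[(c)] $R$ admits the structure of a graded Hopf algebra.
\end{enumerate}
If $Y$ is a degreewise finite complex of $R$-modules and $\E_R(Y)$ is a noetherian $\E(R)$-module, then $\h(Y)$ is finite dimensional.
\end{theorem}

\begin{proof}
Consider the complex of left $R$-modules $Z=\RHom_Q(R,\kk)$. Its homology $\Ext_Q(R,\kk)$ has finite dimension, say $\ell$. For every complex $X$ of $R$-modules one has
\begin{equation}\label{eq:Z}
\Ext_R(X,Z)\cong\E_Q(X).
\end{equation}
In particular, $\Ext_R(X,Z)$ is finite dimensional whenever $\h(X)$ is.

Assume (a). Starting from $X_0=Y$, we construct complexes $X_p$ with $\E_R(X_p)$ finitely generated. A finite set of bihomogeneous generators of $\E_R(X_p)$ defines a morphism $X_p\to T_p$, where $T_p$ is a finite direct sum of shifts of $\kk$, such that $\E_R(T_p)\to\E_R(X_p)$ is surjective. Complete it to an exact triangle
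\[
X_{p+1}\to X_p\to T_p\to X_{p+1}[1].
\]
Then $\E_R(X_p)\to\E_R(X_{p+1})$ is zero, and $\E_R(X_{p+1})$ embeds in a shift of the finitely generated free module $\E_R(T_p)$. Since $\E(R)$ is left noetherian, the construction can be continued.

The kernel of $\Ext_R(X_p,Z)\to\Ext_R(X_{p+1},Z)$ is a quotient of $\Ext_R(T_p,Z)$, and so is finite dimensional. Hence the composite
\[
\Ext_R(Y,Z)\to\Ext_R(X_\ell,Z)
\]
has finite dimensional kernel. This composite is zero by Lemma \ref{lem:ghost}. Therefore $\Ext_R(Y,Z)$ is finite dimensional, and we conclude by \eqref{eq:Z} and Lemma \ref{lem:perfect}.

Assume (b). Write $R=P/(g_1,\dots,g_r)$, where $P$ is noetherian Artin-Schelter regular and $g_1,\dots,g_r$ is a regular normalizing sequence. Set $P_i=P/(g_1,\dots,g_i)$. As $g_i$ is normal and regular in $P_{i-1}$, there is a graded automorphism $\sigma$ of $P_{i-1}$ with $g_ia=\sigma(a)g_i$, and it fixes $g_i$. Construction \ref{cons:oneVar} thus gives a quasi-isomorphism
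\[
\Ay{P_{i-1}}{y\mid\del(y)=g_i}\to P_i.
\]
By Proposition \ref{prop:oneVar}(3), if $\E_{P_i}(Y)$ is noetherian over $\E(P_i)$, then $\E_{P_{i-1}}(Y)$ is noetherian over $\E(P_{i-1})$. It follows that $\E_P(Y)$ is noetherian over the finite dimensional algebra $\E(P)$. Now apply Lemma \ref{lem:perfect} to $P$.

Assume (c). The coproduct defines a tensor product $\otimes_\kk$ on the derived category of $R$, with unit $\kk$. For each complex $U$, the rule $e\mapsto e\otimes\id_U$ is a homomorphism $\E(R)\to\Ext_R(U,U)$, and this makes $\Ext_R(Y,U)$ a left $\E(R)$-module. Morphisms in the variable $U$ induce maps which are linear up to sign, and for $U=\kk$ one recovers the module $\E_R(Y)$. Induction on $\dim_\kk\h(U)$, with the triangles used in Lemma \ref{lem:ghost}, shows that $\Ext_R(Y,Z)$ is noetherian over $\E(R)$. The action factors through $\Ext_R(Z,Z)$, which is finite dimensional by \eqref{eq:Z}. Thus $\Ext_R(Y,Z)$ is finite dimensional, and we finish as in case (a).
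\end{proof}

\begin{remark}
The argument for (b) follows the proof that, over a commutative ring, finite generation over the cohomology operators detects finite projective dimension; cf.\ \cite[Theorem 4.2]{AGP}. Note that the algebra $P$ need not be related to $Q$.
\end{remark}

\section{Complete intersections}\label{sec:CIs}

We first obtain a restriction on the relations of a complete intersection. It applies to arbitrary ideals, and does not require the Auslander or Cohen-Macaulay conditions.

\begin{theorem}\label{thm:codim}
Let $Q$ be a noetherian graded algebra of finite global dimension, and let $R=Q/I$. Suppose that $I$ contains a skew sequence $f_1,\dots,f_c$ which is linearly independent modulo $Q_+I+IQ_+$. If $R$ satisfies one of the conditions \textup{(a)}, \textup{(b)}, \textup{(c)} of Theorem \ref{thm:bounded}, then
\[
c\leq\GKdim Q-\GKdim R.
\]
\end{theorem}

\begin{proof}
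By Corollary \ref{cor:fiber} and Theorem \ref{thm:bounded}, the complex $Y=R\lotimes_K\kk$ has finite dimensional homology, so $h_{\h(Y)}$ is a polynomial. By Corollary \ref{cor:fiber}(3), the order of the pole of $h_R$ at $t=1$ is at most that of $h_Q$ minus $c$. The inequality follows from Remark \ref{rem:pole}.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $Q$ be a noetherian connected graded algebra which is Auslander regular and Cohen-Macaulay. Let $I$ be an ideal minimally generated by homogeneous normal elements $f_1,\dots,f_c$ of positive degree, and set $R=Q/I$. The following conditions are equivalent:
\begin{enumerate}
\item $f_1,\dots,f_c$ is a regular sequence;
\item $R$ is a classical complete intersection;
\item $\Ext_R(\kk,\kk)$ is left noetherian;
\item $\Ext_R(\kk,\kk)$ is right noetherian;
\item $\GKdim R\leq\GKdim Q-c$.
\end{enumerate}
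When they hold, equality holds in \textup{(5)}.
\end{theorem}

\begin{proof}
The $f_i$ form a skew sequence by Lemma \ref{lem:skew}. They are linearly independent modulo $Q_+I+IQ_+$ by minimality and Nakayama's Lemma.

If (1) holds, then (2) holds since $Q$ is Artin-Schelter regular. Moreover $K\to R$ is a quasi-isomorphism, so (3) and (4) follow from Theorem \ref{thm:finite}(3).

Each of (2) and (3) implies (5) by Theorem \ref{thm:codim}. The hypotheses pass to $Q^{\op}$, and $\E(R^{\op})\cong\E(R)^{\op}$ (see \cite[Chapter 1]{PnP}), so (4) implies (5) as well.

Finally, assume (5). Set $n=\GKdim Q$ and $Q_j=Q/(f_1,\dots,f_j)$. Right multiplication by $f_j$ gives an exact sequence of left $Q$-modules
\begin{equation}\label{eq:mult}
0\to N_j(-d_j)\to Q_{j-1}(-d_j)\xrightarrow{\ \cdot f_j\ }Q_{j-1}\to Q_j\to0,
\end{equation}
where $N_j$ is a left ideal of $Q_{j-1}$. Therefore
\[
h_{Q_j}(t)=(1-t^{d_j})h_{Q_{j-1}}(t)+t^{d_j}h_{N_j}(t).
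\]
Both summands are nonnegative for $0<t<1$. Letting $t$ tend to $1$, we find that $\GKdim Q_j\geq\GKdim Q_{j-1}-1$, and that $\GKdim N_j\leq\GKdim Q_j$ if $N_j\neq0$. Together with (5), the first inequality gives $\GKdim Q_j=n-j$ for all $j$. Since $Q$ is Cohen-Macaulay, the second then gives
\[
\Ext^p_Q(N_j,Q)=0\qquad\text{for } p<j.
\]

We show that $N_j=0$ by induction on $j$. If $N_i=0$ for all $i<j$, then the sequences \eqref{eq:mult} with index $i<j$ are short exact. They show successively that $\Ext_Q^p(N_j,Q_i)=0$ for $p<j-i$. In particular $\Hom_Q(N_j,Q_{j-1})=0$, and hence $N_j=0$.

Thus right multiplication by $f_j$ is injective on $Q_{j-1}$. Left multiplication has the same image, because $f_j$ is normal, and so it is injective by a dimension count in each degree. This proves (1).
\end{proof}

In the corollaries below, $Q$ is Auslander regular and Cohen-Macaulay, $I$ is an ideal of $Q$ generated by normal elements, and $R=Q/I$. Any set of normal generators of $I$ contains a minimal one, so Theorem \ref{thm:main} applies. The first corollary settles the relation between the two definitions of \cite{KKZ} for these algebras.

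\begin{corollary}\label{cor:KKZ}
The algebra $R$ is a classical complete intersection if and only if it is a complete intersection of noetherian type. In that case, if $Q'\to R$ is any surjection from an Auslander regular Cohen-Macaulay algebra whose kernel is generated by normal elements, then the kernel is generated by a regular sequence of normal elements.
\end{corollary}

A complete intersection of noetherian type need not be Gorenstein \cite[Example 6.3]{KKZ}. This behavior cannot occur when the relations are normal.

\begin{corollary}\label{cor:gorenstein}
Suppose that $\E(R)$ is left or right noetherian, and set $c=\GKdim Q-\GKdim R$. Then $R$ is Artin-Schelter Gorenstein and $\GKdim\E(R)\leq c$. For every finitely generated $R$-module $M$, the series
\[
(1-t^2)^c\sum_{i\geq0}\dim_\kk\Ext_R^i(M,\kk)\,t^i
\]
is a polynomial.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main}, $I$ is generated by a regular sequence of $c$ normal elements. The Gorenstein property passes to the quotient by such a sequence, by Rees' lemma; see \cite[Section 3]{Lev}. Since $K\to R$ is a quasi-isomorphism, Theorem \ref{thm:finite} shows that $\E(R)$ and $\E_R(M)$ are finitely generated modules over a skew polynomial ring in $c$ variables of cohomological degree two. The remaining claims follow.
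\end{proof}

Commutative finitely generated Hopf algebras are locally complete intersections. Case (c) of Theorem \ref{thm:codim} gives a noncommutative counterpart, in which no Hopf structure on $Q$ is assumed.

\begin{corollary}\label{cor:hopf}
If $R$ admits the structure of a graded Hopf algebra, then $I$ is generated by a regular sequence of normal elements, and the cohomology ring $\Ext_R(\kk,\kk)$ is finitely generated.
\end{corollary}

\begin{proof}
Theorem \ref{thm:codim} gives condition (5) of Theorem \ref{thm:main}, and hence conditions (1) and (3). A left noetherian connected graded algebra is finitely generated.
\end{proof}

\section{Remarks on the hypotheses}\label{sec:limits}

In Theorem \ref{thm:main} it is not enough that $\E(R)$ be finitely generated: the Ext algebra of $\kk[x,y]/(x,y)^2$ is free on two generators. The next example shows that the hypothesis on the generators of $I$ cannot be weakened to normality modulo the preceding generators.

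\begin{example}\label{ex:normalizing}
Let $R$ be any finite dimensional connected graded algebra. Regard $R_+$ as a Lie algebra under the commutator, and let $Q$ be its universal enveloping algebra. Since $R_+$ is finite dimensional and positively graded, $Q$ is a graded iterated Ore extension, and so is Auslander regular and Cohen-Macaulay. Let $I$ be the kernel of the surjection $Q\to R$.

The adjoint action of $R_+$ on $Q$ raises degrees and preserves the finite dimensional terms of the Poincar\'e-Birkhoff-Witt filtration. Hence for each ideal $J\subsetneq I$, some nonzero homogeneous element of $I/J$ is central in $Q/J$. As $Q$ is noetherian, $I$ is generated by a sequence in which each element is central modulo its predecessors.

Now let $\kk=\mathbb{C}$. Rogalski and Sierra \cite{RS} construct a noetherian Koszul algebra of global dimension four which is not Artin-Schelter Gorenstein. If $R$ is its Koszul dual, then $R$ is finite dimensional and $\E(R)$ is noetherian. However, $R$ is not Gorenstein, and so it is not a classical complete intersection; cf.\ \cite[Example 6.3]{KKZ}.
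\end{example}

\begin{remark}\label{rem:growth}
A third condition considered in \cite{KKZ} is that $\E(R)$ have finite Gelfand-Kirillov dimension. By Corollary \ref{cor:gorenstein}, it follows from the equivalent conditions of Theorem \ref{thm:main}. We do not know whether it implies them. By the proof of Theorem \ref{thm:codim}, it would suffice to show that polynomial growth of $\E(R)$ forces $R\lotimes_K\kk$ to have bounded homology.
\end{remark}

\end{document}
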